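\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\C}{{\bf C}}
\newcommand{\W}{{\cal W}}
\newcommand{\B}{{\cal B}}
\newcommand{\OO}{{\cal O}}
\newcommand{\dd}{{\rm d}}
\newcommand{\lb}[2]{[#1{}_\lambda\,#2]}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$~#1}

\title{\Large{\bf SCREENINGS AND FREE FIELD REALIZATIONS OF\\
${\cal N}=4$ VERTEX SUPERALGEBRAS\\ LABELLED BY COXETER GROUPS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the vertex superalgebra $\W_\Gamma$ conjectured by Bonetti, Meneghelli and Rastelli, for every finite Coxeter group $\Gamma$. If $\Gamma$ has degrees $d_1,\dots,d_r$, we realize the small ${\cal N}=4$ superconformal algebra of central charge $-3\sum(2d_\ell-1)$ in $r$ copies of the $\beta\gamma bc$ system, by a closed formula. For irreducible $\Gamma$ we show that this algebra and the fields $\beta_\ell$ generate a simple vertex superalgebra, and that it equals the joint kernel of $r$ fermionic screening operators. We identify the variety of its classical limit with $\C^{2r}/\Gamma$, up to a bijective normalization.
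\end{abstract}

\section{Introduction}

A free field realization places an algebra inside a much larger Fock space, and screening operators are the usual means of cutting that space down. Kojima's paper \cite{Kojima} on $U_q(\widehat{sl}(N|1))$ uses two such devices. The Fock-Wakimoto module is the joint kernel of the zero modes $\eta_0$ of several $\xi$-$\eta$ systems. Operators that commute exactly are then obtained by integrating currents that commute only modulo a total difference. Similar devices, with derivatives in place of differences, appear below in an existence problem for vertex superalgebras which is not treated there.

A four-dimensional ${\cal N}=2$ superconformal field theory is expected to determine a vertex superalgebra \cite{BLLPRR}. Guided by theories with more supersymmetry, Bonetti, Meneghelli and Rastelli \cite{BMR} predicted a vertex superalgebra $\W_\Gamma$ for each complex reflection group $\Gamma$. For a Weyl group it should be the one attached to ${\cal N}=4$ super Yang-Mills theory. Let $\Gamma$ be an irreducible finite Coxeter group of rank $r$ with degrees $d_1,\dots,d_r$. The free field part of their conjecture consists of three statements.
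\begin{enumerate}
\item[(1)] The tensor product of $r$ copies of the $\beta\gamma bc$ system contains the small ${\cal N}=4$ algebra with $c=-3\sum_\ell(2d_\ell-1)$. The field $\beta_1$ is one of its $\widehat{sl}(2)$ currents, and each further $\beta_\ell$ heads a short multiplet of weight and spin $d_\ell/2$.
\item[(2)] The subalgebra $\W_\Gamma$ generated by these fields is simple.
\item[(3)] This subalgebra is the kernel of screening operators.
\end{enumerate}
For $\Gamma={\bf Z}_2$ this is a theorem of Adamovi\'c \cite{Adamovic}. The evidence in \cite{BMR} comes from solving an ansatz for the lowering current of $\widehat{sl}(2)$, for dihedral groups and some groups of rank three and four. Arakawa, Kuwabara and M\"oller \cite{AKM} constructed such an algebra for the symmetric groups from a sheaf on the Hilbert scheme of points in the plane, together with its free field realization and its associated variety. We know of no earlier construction for general $\Gamma$, and of no proof of (2) or (3) in general rank, even for the symmetric groups.

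We prove (1), (2) and (3) for all irreducible finite Coxeter groups, by one argument which includes the types $E$, $F$ and $H$. We regard the $\beta\gamma bc$ system as the chiral de Rham complex \cite{MSV} of $\C^r/\Gamma$. The flat coordinates of $\C^r$ give $r$ copies of the $\xi$-$\eta$ system, and their zero modes $\eta_0$ are the screening operators. The current $\sum_i\partial\xi_i\,\xi_i$ commutes with them modulo a total derivative. Its integral therefore acts on the kernel, and enlarges the obvious ${\cal N}=2$ algebra to ${\cal N}=4$.

The conjecture in \cite{BMR} has further parts. One of them says that the associated variety of $\W_\Gamma$ is $\C^{2r}/\Gamma$. We prove this only for the classical limit of $\W_\Gamma$, and in the types $E,F,H$ only up to a bijective normalization. We do not prove strong finite generation, we make no comparison with the BRST definition from gauge theory, and we do not treat non-real reflection groups.

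Section 2 fixes conventions for the small ${\cal N}=4$ algebra and for Coxeter groups. Section 3 gives the free field realization. Section 4 introduces the screening operators and completes the proof of (1), (2), (3). Section 5 studies the classical limit. The normal orderings used in the text are collected in appendix \ref{appA}.

\section{Small ${\cal N}=4$ algebra and Coxeter groups}

This section contains definitions and classical facts. We write $\lb{a}{b}=\sum_{n\geq0}\frac{\lambda^n}{n!}a_{(n)}b$ and $\no{ab}=a_{(-1)}b$. The translation operator is $\partial$.

\subsection{Small ${\cal N}=4$ algebra}

\begin{dfn}
A small ${\cal N}=4$ structure of level $k$ consists of a conformal vector $T$ of central charge $6k$, even primary fields $e,H,f$ of weight $1$, and odd primary fields $G^\pm,\tG^\pm$ of weight $3/2$, such that
\begin{eqnarray}
&&\lb{H}{e}=2e,\quad \lb{H}{f}=-2f,\quad \lb{H}{H}=2k\lambda,\quad \lb{e}{f}=H+k\lambda,\label{N1}\\
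&&\lb{H}{G^\pm}=\pm G^\pm,\quad \lb{e}{G^-}=G^+,\quad \lb{f}{G^+}=G^-,\label{N2}\\
&&\lb{G^+}{\tG^+}=(\partial+2\lambda)e,\quad \lb{G^-}{\tG^-}=-(\partial+2\lambda)f,\label{N3}\\
&&\lb{G^-}{\tG^+}=-\lb{\tG^-}{G^+}=T-\tfrac12(\partial+2\lambda)H+k\lambda^2.\label{N4}
\end{eqnarray}
The relations (\ref{N2}) are also imposed with $\tG$ in place of $G$. The brackets among $e,H,f,G^\pm,\tG^\pm$ which are not given by these relations and skew-symmetry are zero.
\end{dfn}

\subsection{Coxeter group}

Let $\Gamma$ be a finite group generated by orthogonal reflections of ${\bf R}^r$. It may be reducible and may have fixed vectors, unless we say otherwise. Let $x_1,\dots,x_r$ be orthonormal coordinates on $V=\C^r$, and put $\nabla_i=\partial/\partial x_i$. A dot means summation over $i$. Choose a real linear equation $\alpha$ for each of the $N$ mirrors, and put $\delta=\prod\alpha$.

We use the following facts \cite{Humphreys}. The ring $\C[V]^\Gamma$ is a polynomial ring in homogeneous invariants $u_1,\dots,u_r$, whose degrees satisfy $\sum(d_\ell-1)=N$. The Jacobian $\det(\nabla_iu_\ell)$ is a nonzero constant times $\delta$. The anti-invariant polynomials form the space $\delta\,\C[V]^\Gamma$. The stabilizer of a point is generated by the reflections fixing it. We also use Solomon's theorem \cite{Solomon} that every invariant polynomial $1$-form is a $\C[V]^\Gamma$-linear combination of the $du_\ell$.

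Put $\phi=\log\delta$; only its derivatives will occur. The anti-invariant $\nabla^2\delta$ has degree less than $N$, so it is zero. Therefore
\begin{eqnarray}
x\cdot\nabla\phi=N,\qquad \nabla^2\phi+\nabla\phi\cdot\nabla\phi=0.\label{harm}
\end{eqnarray}
From now on
\begin{eqnarray}
k=-\frac r2-N=-\frac12\sum_{\ell=1}^r(2d_\ell-1).
\end{eqnarray}

\section{Free field realization}

Here we realize the small ${\cal N}=4$ algebra of level $k$ in the $\beta\gamma bc$ system.

\subsection{Boson and $\xi$-$\eta$ system}

We take even fields $x_i,p_i$ and odd fields $\eta_i,\xi_i$ $(1\leq i\leq r)$ with
\begin{eqnarray}
p_i(z)x_j(w)\sim\frac{\delta_{i,j}}{z-w},\qquad \xi_i(z)\eta_j(w)\sim\frac{\delta_{i,j}}{z-w},
\end{eqnarray}
and no other contractions apart from the reversed ones. We abbreviate $\zeta_i=\partial\xi_i$. Let $\OO=\C[V][\delta^{-1}]$. The chiral de Rham complex of the complement of the mirrors is the space
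\begin{eqnarray}
\Omega=\OO[\partial^{n+1}x_i,\ \partial^np_i,\ \partial^n\eta_i,\ \partial^n\xi_i\mid n\geq0],
\end{eqnarray}
with the vertex superalgebra structure given by Wick's theorem. Juxtaposition denotes the supercommutative product of this polynomial ring.

The {\it order} of $a\in\Omega$ is its total degree in the variables $\partial^np_i,\partial^n\xi_i$. The {\it symbol} $\sigma(a)$ is its component of top order. Each contraction lowers the order by one. So if $a,b$ have orders $m,l$, then $\no{ab}-ab$ has order less than $m+l$. For $n\geq0$ the order of $a_{(n)}b$ is at most $m+l-1$, and its component of this order consists of the single contractions of $\sigma(a)$ with $\sigma(b)$.

The operator $\dd=(p\cdot\eta)_{(0)}$ is an odd derivation, both of the products $a_{(n)}b$ and of juxtaposition. It commutes with $\partial$, and $\dd x_i=\eta_i$, $\dd\xi_i=p_i$, $\dd^2=0$.

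\subsection{$\beta\gamma bc$ system}

Let $D_\ell=\partial/\partial u_\ell$, a vector field with coefficients in $\delta^{-1}\C[V]$.

\begin{dfn}
Let $M_\Gamma\subset\Omega^\Gamma$ be the vertex subalgebra generated by
\begin{eqnarray}
\beta_\ell=u_\ell(x),\quad b_\ell=\dd\beta_\ell,\quad c_\ell=(D_\ell x)\cdot\xi,\quad \gamma_\ell=\dd c_\ell\qquad(1\leq\ell\leq r).
\end{eqnarray}
\end{dfn}

This is the change of coordinates of Malikov, Schechtman and Vaintrob \cite{MSV}. For a vector field $v$ put $\iota_v=v\cdot\xi$. For a function $g$ and a second vector field $v'$, single contractions give
\[
\lb{\iota_v}{\dd g}=\lb{\dd\iota_v}{g}=v(g),\qquad \lb{\dd\iota_v}{\iota_{v'}}=\iota_{[v,v']}.
\]
The other nonzero brackets follow by applying $\dd$. Hence $\lb{\gamma_\ell}{\beta_m}=\lb{c_\ell}{b_m}=\delta_{\ell,m}$, and $M_\Gamma$ is the tensor product of $r$ copies of the $\beta\gamma bc$ system.

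The elements $\partial^{n+1}\beta_\ell,\partial^n\gamma_\ell,\partial^nb_\ell,\partial^nc_\ell$ are free generators of the ring $\Omega$ over $\OO$. By induction on the order, each element of $\Omega$ is uniquely a sum of monomials in the corresponding creation modes, applied to functions in $\OO$. We call these functions its {\it $u$-coefficients}. An element lies in $M_\Gamma$ if and only if its $u$-coefficients lie in $\C[V]^\Gamma$.

Let ${\cal J}=(\nabla_iu_\ell)$. The contraction in $\sum b_\ell(z)c_\ell(w)$ is ${\rm tr}({\cal J}(z){\cal J}(w)^{-1})/(z-w)$, and ${\rm tr}(\partial{\cal J}\,{\cal J}^{-1})=\partial\phi$. Thus $M_\Gamma$ contains
\begin{eqnarray}
J=\sum_\ell\no{b_\ell c_\ell}=\eta\cdot\xi+\partial\phi,\qquad
Q=\sum_\ell\no{b_\ell\gamma_\ell}=-\dd J=p\cdot\eta-\partial(\nabla\phi\cdot\eta).\label{JQ}
\end{eqnarray}

\begin{prop}\label{prop:P}
The current $P=\frac12\,\partial\xi\cdot\xi$ belongs to $M_\Gamma$. Its zero mode $\tau=P_{(0)}$ is the derivation of the ring $\Omega$ which commutes with $\partial$, kills $x,p,\xi$ and sends $\eta_i$ to $\zeta_i$.
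\end{prop}

Indeed, from $\xi=\sum_\ell(\nabla u_\ell)c_\ell$ we get
\[
2P=\sum_{\ell,m}(\nabla u_\ell\cdot\nabla u_m)\,\partial c_\ell\,c_m+\sum_{\ell,m}(\partial\nabla u_\ell\cdot\nabla u_m)\,c_\ell c_m,
\]
and the factors have no contractions with each other. The first coefficient is an invariant polynomial. The second is an invariant $1$-form evaluated on $\partial x$, so it lies in $\sum_j\C[V]^\Gamma\partial\beta_j$ by Solomon's theorem. The description of $\tau$ follows from Wick's theorem. The current $P$ is the density of the hydrodynamic Poisson bracket on the orbit space, and its polynomiality is known in that setting \cite{Dubrovin}.

\subsection{Realization of the small ${\cal N}=4$ algebra}

\begin{thm}\label{thm:N4}
The following fields lie in $M_\Gamma$ and form a small ${\cal N}=4$ structure of level $k$.
\begin{eqnarray}
&&e=\tfrac12x\cdot x,\qquad H=x\cdot p-\partial\phi,\\
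&&f=-\tfrac12p\cdot p+\dd(\nabla\phi\cdot\zeta)
=-\tfrac12p\cdot p+\sum_\alpha\left(\frac{\alpha(\partial p)}{\alpha(x)}-\frac{\alpha(\eta)\alpha(\zeta)}{\alpha(x)^2}\right),\label{deff}\\
&&G^+=x\cdot\eta,\qquad G^-=-p\cdot\eta+\partial(\nabla\phi\cdot\eta),\\
&&\tG^+=x\cdot\zeta,\qquad \tG^-=-p\cdot\zeta+\partial(\nabla\phi\cdot\zeta),\\
&&T=\tfrac12(\partial x\cdot p-x\cdot\partial p)-\eta\cdot\zeta-\tfrac12\partial^2\phi.
\end{eqnarray}
The fields $\beta_\ell$ and $b_\ell$ have conformal weights $d_\ell/2$ and $(d_\ell+1)/2$.
\end{thm}

\step{Proof that the fields lie in $M_\Gamma$.}
We have $e\in\C[V]^\Gamma$, $G^+=\dd e$, $G^-=-Q$ and $\tG^\pm=\tau G^\pm$. The chain rule gives $x\cdot\xi=\sum d_\ell\beta_\ell c_\ell$ and $\partial x\cdot\xi=\sum\partial\beta_\ell\,c_\ell$. Hence
\begin{eqnarray*}
H&=&\dd(x\cdot\xi)-J=\sum_\ell\left(d_\ell\no{\beta_\ell\gamma_\ell}+(d_\ell-1)\no{b_\ell c_\ell}\right),\\
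T&=&\dd(\partial x\cdot\xi)-\partial J-\tfrac12\partial H\\
&=&\sum_\ell\left(\no{\partial\beta_\ell\,\gamma_\ell}+\no{\partial b_\ell\,c_\ell}
-\tfrac{d_\ell}2\partial\no{\beta_\ell\gamma_\ell}-\tfrac{d_\ell+1}2\partial\no{b_\ell c_\ell}\right).
\end{eqnarray*}
So $T$ is the standard conformal vector with the stated weights. Its central charge is
\[
\sum_\ell\left((3d_\ell^2-6d_\ell+2)-(3d_\ell^2-1)\right)=6k.
\]
Put $\tQ=\tau Q=-\tG^-$. Formulae (\ref{A1})--(\ref{A4}) with $v=v'=\nabla\phi$ give
\begin{eqnarray}
\lb{Q}{\tQ}=-(\partial+2\lambda)f-\tfrac12\lambda(\lambda+\partial)(\partial+2\lambda)\left(\nabla^2\phi+\nabla\phi\cdot\nabla\phi\right).\label{QQ}
\end{eqnarray}
The last term is zero by (\ref{harm}). Thus $f=-\frac12Q_{(1)}\tQ\in M_\Gamma$, and $Q_{(n)}\tQ=0$ for $n\geq2$.

\step{Proof of the relations between odd fields.}
The first relation (\ref{N3}) is (\ref{A4}), and the second is (\ref{QQ}). By (\ref{A2}), (\ref{A4}) and (\ref{harm}),
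\[
\lb{Q}{\tG^+}=\left(\tfrac r2+N\right)\lambda^2+\lambda H+x\cdot\partial p+\eta\cdot\zeta.
\]
Since $x\cdot\partial p+\eta\cdot\zeta=\frac12\partial H-T$, this gives $\lb{G^-}{\tG^+}$ as in (\ref{N4}). The brackets $\lb{G^+}{G^+}$ and $\lb{Q}{G^+}$ vanish by Wick's theorem, and $\lb{Q}{Q}=0$ because $Q=\sum\no{b_\ell\gamma_\ell}$. Applying $\tau$ and $\tau^2$ to these three equations gives the remaining odd relations.

\step{Proof of the relations involving $e,H,f$.}
The derivation $\tau$ kills $e,H,f,T$, so the relations for $\tG^\pm$ follow from those for $G^\pm$. Wick's theorem and $x\cdot\nabla\phi=N$ give at once the brackets of $e$ with $e,H,G^\pm$ and of $H$ with $H,G^+$. With $\omega=\nabla\phi\cdot\eta$ they also give
\begin{eqnarray*}
\lb{e}{f}&=&\left(x\cdot p-\tfrac r2\lambda\right)-(N\lambda+\partial\phi)=H+k\lambda,\\
\lb{H}{Q}&=&-p\cdot\eta+(\lambda+\partial)\omega-\lambda\omega=-Q.
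\end{eqnarray*}
We have $\dd f=0$ and $\dd H=Q$, so $\lb{f}{G^+}=\dd\lb{f}{e}=G^-$.

The modes of $Q$ anticommute. Hence $Q_{(n)}f=\frac12Q_{(1)}Q_{(n)}\tQ=0$ for $n\geq1$, while $Q_{(0)}f=\dd f=0$. So $f$ commutes with $Q$. It then commutes with $\tQ=\tau Q$, and therefore with itself. Next, $[H_{(n)},Q_{(1)}]=-Q_{(n+1)}$ gives $H_{(n)}f=-2\delta_{n,0}f$ for $n\geq0$.

Finally, $e,G^+,Q$ are sums of products of mutually commuting primary fields, so they are primary. So are their images under $\tau$. Write $L_n=T_{(n+1)}$. The field $f$ is primary because $[L_n,Q_{(1)}]$ is a multiple of $Q_{(n+1)}$. Then $H=e_{(0)}f$ is primary as well. This proves theorem \ref{thm:N4}.

\section{Screening operator}

We now define $\W_\Gamma$ as a kernel and prove that it is the algebra of the conjecture.

\subsection{Screening operator}

\begin{dfn}
The screening operators are
\begin{eqnarray}
S_i=\oint\frac{dz}{2\pi\sqrt{-1}}\,\eta_i(z)=\oint\frac{dz}{2\pi\sqrt{-1}}\sum_\ell\frac{\partial x_i}{\partial u_\ell}(\beta(z))\,b_\ell(z)\qquad(1\leq i\leq r).
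\end{eqnarray}
We put $\W_\Gamma=M_\Gamma\cap\bigcap_i{\rm Ker}\,S_i$.
\end{dfn}

For $\Gamma={\bf Z}_2$ the screening current is a multiple of $\beta^{-1/2}b$, as in \cite{Adamovic,BMR}. On $\Omega$ the operator $S_i$ is the derivative with respect to the undifferentiated variable $\xi_i$. Hence
\begin{eqnarray}
\W_\Gamma=M_\Gamma\cap\B[\delta^{-1}],\qquad \B=\B(V)=\C[\partial^nx_i,\partial^np_i,\partial^n\eta_i,\partial^n\zeta_i\mid n\geq0].
\end{eqnarray}
The current $P$ is not in $\W_\Gamma$. However $S_iP=-\frac12\partial\xi_i$ is a total derivative, so $\tau$ acts on $\W_\Gamma$. The vertex subalgebra $\W_\Gamma$ contains $\C[V]^\Gamma$ and all the fields of theorem \ref{thm:N4}. The fields $\eta,\zeta$ are symplectic fermions; realizations of this kind appear in \cite{BeemMR,AKM}.

The algebra $\W_\Gamma$ is graded by the eigenvalues $h,q,F$ of $L_0,H_{(0)},J_{(0)}$. Since $(\partial\phi)_{(0)}=0$, the values of $(h,q,F)$ on $x,p,\eta,\zeta$ are
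\[
(\tfrac12,1,0),\quad(\tfrac12,-1,0),\quad(1,0,1),\quad(1,0,-1).
\]
We shall also use $\Lambda=L_0-\frac12H_{(0)}$, whose eigenvalues are non-negative integers. If $a$ has $\Lambda$-eigenvalue $\Lambda_a$, then $a_{(n)}$ changes $\Lambda$ by $\Lambda_a-n-1$.

\begin{thm}\label{thm:symbol}
The symbol of every element of $\W_\Gamma$ lies in $\B^\Gamma$, that is, it has no pole on the mirrors. Consequently $\W_\Gamma$ is graded by $h\in\frac12{\bf Z}_{\geq0}$, with finite-dimensional components, and its component of weight $0$ is $\C$.
\end{thm}

\begin{thm}\label{thm:main}
Let $\Gamma$ be irreducible. Then $\W_\Gamma$ is a simple vertex superalgebra. It is generated by $\beta_1,\dots,\beta_r$ and the small ${\cal N}=4$ algebra of theorem \ref{thm:N4}.
\end{thm}

\begin{cor}\label{cor:short}
Let $\Gamma$ be irreducible. The basic invariants can be chosen so that $\beta_1=e$ and, for $\ell\geq2$, the field $\beta_\ell$ is an ${\cal N}=4$ primary killed by $e_{(0)},G^+_{(0)},\tG^+_{(0)}$. It has weight $d_\ell/2$ and generates the irreducible $sl(2)$-module of spin $d_\ell/2$.
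\end{cor}

Theorems \ref{thm:N4}, \ref{thm:main} and corollary \ref{cor:short} give the statements (1), (2), (3) of the introduction. Their proof rests on two propositions. The first is due to Adamovi\'c \cite{Adamovic}; we include a short proof in our notation. The second compares $\Gamma$ with its reflection subgroups.

\begin{prop}\label{prop:rank1}
For $\Gamma={\bf Z}_2$ acting on $\C$, the algebra $\W_\Gamma$ is generated by the small ${\cal N}=4$ algebra.
\end{prop}

\begin{prop}\label{prop:local}
Let $\Gamma'\subset\Gamma$ be generated by reflections. Let $\delta'$ be the product of the $\alpha$ whose reflections are not in $\Gamma'$. For $v\in\Omega$ put $v_n=\no{(\delta'^n)v}$.\\
(a) If $v\in\W_\Gamma$, then $v_n\in\W_{\Gamma'}$ for large $n$.\\
(b) If $v\in\W_{\Gamma'}$, then $\sum_{s\in\Gamma/\Gamma'}s\,v_n\in\W_\Gamma$ for large $n$.
\end{prop}

\subsection{Proof}

\step{Proof of proposition \ref{prop:rank1}.}
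Let $K\subset\W_\Gamma$ be the subalgebra generated by the ${\cal N}=4$ fields. By (\ref{A5})--(\ref{A7}) we have
\begin{eqnarray}
2\no{eG^-}+\no{HG^+}=\partial G^+,\qquad T=\tfrac12\no{HH}+2\no{ef}-\partial H.\label{null}
\end{eqnarray}
On $\beta,\gamma,b,c$ the operator $\Lambda$ takes the values $0,1,1,0$. So $q$ is bounded below on each eigenspace of $\Lambda$ in $M_\Gamma$.

Suppose that the $K$-module $\W_\Gamma/K$ is not zero. Choose a homogeneous vector $v\neq0$ in it with the least $\Lambda$, and then with the least $q$. It is killed by $e_{(n)}$ for $n\geq0$ and by $H_{(n)},f_{(n)},G^\pm_{(n)},\tG^\pm_{(n)}$ for $n\geq1$. The modes of index $(1)$ of the identities (\ref{null}) then give
\[
(q+1)G^+_{(0)}v=0,\qquad \Lambda v=\tfrac12q(q+1)v.
\]
By (\ref{N4}) we have $[\tG^-_{(1)},G^+_{(0)}]=-\Lambda$, so $(q+1)\Lambda v=0$. Hence $q(q+1)=0$ and $\Lambda v=0$. But the kernel of $\Lambda$ in $M_\Gamma$ is $\C[\beta]\oplus\C[\beta]c$. Its intersection with ${\rm Ker}\,S_1$ is $\C[\beta]\subset K$. This is a contradiction.

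\step{Proof of proposition \ref{prop:local}.}
The polynomial $\delta'$ is a quotient of two $\Gamma'$-anti-invariants, so it is $\Gamma'$-invariant. Put $\OO'=\C[V]^{\Gamma'}[\delta'^{-1}]$, and let $u'_\ell$ be basic invariants of $\Gamma'$. The Jacobian of $u$ with respect to $u'$ is a constant times $\delta'$. So both $\{\partial/\partial u_\ell\}$ and $\{\partial/\partial u'_\ell\}$ are bases of ${\rm Der}\,\OO'$.

Let $M'$ be the vertex subalgebra generated by $g,\dd g,\iota_X,\dd\iota_X$ for $g\in\OO'$ and $X\in{\rm Der}\,\OO'$. It consists of the elements with $u$-coefficients in $\OO'$. It consists equally of the elements with $u'$-coefficients in $\OO'$. In particular it contains $M_\Gamma$ and $M_{\Gamma'}$.

Let $v\in M'$. We compute $v_n$ in either system of coordinates, using $[\gamma_{\ell,(i)},g_{(j)}]=(D_\ell g)_{(i+j)}$. Its coefficients are sums of products of a coefficient of $v$ with a derivative of $\delta'^n$, whose order is bounded independently of $n$. So for large $n$ both the $u$-coefficients and the $u'$-coefficients of $v_n$ lie in $\C[V]^{\Gamma'}$. The statement about $u'$ gives $v_n\in M_{\Gamma'}$. The statement about $u$ gives $\sum_ss\,v_n\in M_\Gamma$, because $\Gamma$ acts only on the $u$-coefficients. All these operations preserve $\B[\delta^{-1}]$, and the proposition follows.

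\step{Proof of theorem \ref{thm:symbol}.}
First let $\Gamma$ be generated by the reflection $x_1\mapsto-x_1$. Then $\W_\Gamma=\W_{{\bf Z}_2}\otimes\B(\C^{r-1})$. By proposition \ref{prop:rank1} the derivation $f_{(0)}$ is nilpotent on a set of generators, so it is locally nilpotent.

By (\ref{deff}), $f_{(0)}$ raises the order by at most one. Its part which raises the order is $-D$, where $D$ is the derivation sending $\partial^nx_i$ to $\partial^np_i$ and killing the other variables. Hence $D^n\sigma(v)=0$ for $v\in\W_\Gamma$ and large $n$. Suppose that $\sigma(v)$ has a pole, with leading term $x_1^{-m}a$ where $m\geq1$ and $a\neq0$ is free of $x_1$. Then $D^n\sigma(v)$ has the leading term
\[
(-m)(-m-1)\cdots(-m-n+1)\,x_1^{-m-n}p_1^n\,a\neq0.
\]
So there is no pole. Arguments of this type are familiar for Calogero-Moser operators; compare \cite{BEG}.

For general $\Gamma$, apply proposition \ref{prop:local}(a) to the subgroup generated by one reflection. It shows that $(\delta/\alpha)^n\sigma(v)\in\B$, so $\sigma(v)$ has no pole along $\alpha=0$. This holds for every mirror, and $\sigma(v)$ is invariant. The other assertions follow because they hold for $\B$.

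\step{Proof of theorem \ref{thm:main}: simplicity.}
Let $\W'\subset\W_\Gamma$ be the subalgebra generated by the $\beta_\ell$ and the ${\cal N}=4$ fields. We show that $\W'$ is simple. Applying $G^-_{(0)},\tG^-_{(0)},f_{(0)}$ to $u_\ell$, we see that $\W'$ contains elements with symbols
\begin{eqnarray}
u_\ell,\qquad \nabla u_\ell\cdot\eta,\qquad \nabla u_\ell\cdot\zeta,\qquad \nabla u_\ell\cdot p,\label{four}
\end{eqnarray}
whose $\Lambda$-eigenvalues are $0,1,1,1$.

Let $I\neq0$ be an ideal of $\W'$, and take $0\neq v\in I$ with the least $\Lambda$-eigenvalue. Then $u_{\ell,(n)}v=0$ for $n\geq0$. The single contractions give
\[
\sum_{j\geq0}\frac1{j!}\,\partial^j(\nabla u_\ell)\cdot x_{(n+j)}\,\sigma(v)=0\qquad(n\geq0,\ 1\leq\ell\leq r).
\]
The matrix ${\cal J}$ is invertible over $\OO$. So descending induction on $n$ gives $x_{i,(n)}\sigma(v)=0$ for $n\geq0$, and $\sigma(v)$ contains no $\partial^np_i$.

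The modes of index $n\geq1$ of the other three families also kill $v$. Since $\sigma(v)$ is free of $p$, they give the same equation with $x$ replaced by $\eta$, $\zeta$ or $p$, for $n\geq1$. Hence $\sigma(v)$ contains no fermion and no $\partial^nx_i$ with $n\geq1$. So $v$ has order zero, and $v\in\C[V]^\Gamma$.

Thus ${\mathfrak a}=I\cap\C[V]^\Gamma$ is a nonzero graded ideal of $\C[V]^\Gamma$. It is stable under $f_{(1)}$. By (\ref{deff}) and (\ref{harm}),
\begin{eqnarray}
f_{(1)}g=-\tfrac12\nabla^2g-\nabla\phi\cdot\nabla g=-\tfrac12\,\delta^{-1}\nabla^2(\delta g).
\end{eqnarray}
So $\delta{\mathfrak a}$ is stable under $\nabla^2$ and under multiplication by invariants. For an invariant $g$ of degree $m$ we have $({\rm ad}\frac12\nabla^2)^m(g)=m!\,g(\nabla)$. So $\delta{\mathfrak a}$ is stable under $g(\nabla)$ too.

Take a homogeneous $g\neq0$ in ${\mathfrak a}$, and let $\bar g$ have the complex conjugate coefficients. Then $\bar g(\nabla)(\delta g)$ is an anti-invariant of degree $N$, say $C\delta$. We have $C\,\delta(\nabla)\delta=(\overline{\delta g})(\nabla)(\delta g)>0$. Hence $C\neq0$, so $1\in{\mathfrak a}$ and $I=\W'$.

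\step{Proof of theorem \ref{thm:main}: generation.}
It remains to show $\W'=\W_\Gamma$. The strategy is modelled on the theorem that the invariant differential operators are generated by the invariant polynomials in $x$ and in $\nabla$ \cite{Wallach,LS}. We show that $\W'$ has a complement, and that this complement is torsion.

Write $\W=\W_\Gamma$, and let $\epsilon:\W\to\W_0=\C$ be the projection. By theorem \ref{thm:symbol} and the irreducibility of $\Gamma$, the space $\W_1$ is spanned by $e,H,f$. So $L_1\W_1=0$, that is, $\epsilon L_1=0$. By the representation theory of $\langle L_{-1},L_0,L_1\rangle$ we then have
\begin{eqnarray}
\W'_h=\bigoplus_{0<h'\leq h,\ h-h'\in{\bf Z}}\partial^{h-h'}(\W'_{h'}\cap{\rm Ker}\,L_1)\qquad(h>0),\label{qp}
\end{eqnarray}
and $\partial$ is injective in positive weight. Put
\[
{\cal U}=\{v\in\W\mid\epsilon(a_{(n)}v)=0\ \mbox{for all}\ a\in\W',\ n\in{\bf Z}\}.
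\]
The submodule generated by a vector $v$ is spanned by the vectors $a_{(n)}v$ \cite[Section 4.5]{LL}. Hence ${\cal U}$ is a graded $\W'$-submodule. It does not contain $1$, so ${\cal U}\cap\W'=0$ by simplicity.

Let $a\in\W'_{h'}\cap{\rm Ker}\,L_1$, and write $a_m=a_{(m+h'-1)}$. We have $\epsilon a_m=0$ for $m<0$, and $[L_1,a_m]=(h'-1-m)a_{m+1}$. By induction, $\epsilon a_m=0$ for all $m<h'$. So for $h>0$ the subspace ${\cal U}_h$ is cut out by the functionals $\epsilon a_h$, where $a$ runs over the quasi-primary vectors occurring in (\ref{qp}). Its codimension in $\W_h$ is therefore at most $\dim\W'_h$. We conclude that $\W=\W'\oplus{\cal U}$.

The elements (\ref{four}) and their derivatives, apart from the $u_\ell$ themselves, are invariant free generators of $\B[\delta^{-1}]$ over $\OO$. Hence
\begin{eqnarray}
\B[\delta^{-1}]^\Gamma\ \mbox{is the polynomial superalgebra in these elements over}\ \C[V]^\Gamma[\delta^{-2}].\label{free}
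\end{eqnarray}
So for $v\in\W$ some $\delta^{2n}\sigma(v)$ is the symbol of an element of $\W'$. By induction on the order, $((\delta^2)_{(-1)})^nv\in\W'$ for large $n$. If $v\in{\cal U}$, this vector lies in ${\cal U}\cap\W'=0$. Its top component is $\delta^{2n}\sigma(v)$, so $v=0$. Thus ${\cal U}=0$ and $\W=\W'$.

\step{Proof of corollary \ref{cor:short}.}
We may take $u_1=e$. On invariants of degree $m$ we have $[f_{(1)},e_{(-1)}]=k-m<0$. Hence $\C[V]^\Gamma={\rm Ker}\,f_{(1)}\oplus e\,\C[V]^\Gamma$. We change each $u_\ell$ with $\ell\geq2$ by a multiple of $e$ so that $f_{(1)}u_\ell=0$.

Every other mode of the ${\cal N}=4$ algebra which lowers $h$ either lowers $\Lambda$, or is odd and preserves $\Lambda$. It kills $u_\ell$, because the kernel of $\Lambda$ in $\W_\Gamma$ is the even space $\C[V]^\Gamma$. The fields $e,G^+,\tG^+$ have no contraction with $u_\ell$. The $sl(2)$-module generated by $u_\ell$ is finite-dimensional by theorem \ref{thm:symbol}, and it has highest weight $d_\ell$.

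\section{Classical limit}

In this section we recover the variety $(V\oplus V)/\Gamma$ from $\W_\Gamma$.

\subsection{Higgs branch}

Let $A=A_\Gamma\subset\B^\Gamma$ be the span of the symbols of $\W_\Gamma$. It is a differential subalgebra, which we call the classical limit. Give each generator of $\B$ the degree $1$, and put
\[
w(\partial^nx)=w(\partial^np)=n,\qquad w(\partial^n\eta)=w(\partial^n\zeta)=n+\tfrac12.
\]
Then $h=\frac12\deg+w$ and $\deg=q+F+2\cdot{\rm order}$. So $A$ is bigraded by $\deg$ and $w$. It is the graded algebra of the filtration by $\frac12\deg$, which is the $R$-filtration of \cite{BMR}. Let $A^w$ denote the component of weight $w$, so that $A^0\subset\C[x,p]^\Gamma$.

Let $C_2\subset\W_\Gamma$ be the span of the elements $\no{\partial a\,b}$. The associated variety of $\W_\Gamma$ is the reduced spectrum of $\W_\Gamma/C_2$. Its analogue for $A$ is the reduced spectrum of $A/A\,\partial A$.

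\begin{thm}\label{thm:higgs}
(a) Taking the component $w=0$ is a surjective Poisson homomorphism $\W_\Gamma/C_2\to A^0$.\\
(b) The morphism $(V\oplus V)/\Gamma\to{\rm Spec}\,A^0$ is finite and bijective, hence it is the normalization. It is an isomorphism in the types $A_n,B_n,D_n,I_2(m)$.\\
(c) The quotient of $A/A\,\partial A$ by its nilradical is $A^0$.
\end{thm}

So ${\rm Spec}\,A^0$ is the variety of the classical limit, and it is a closed Poisson subvariety of the associated variety of $\W_\Gamma$. We have not proved that it is the whole associated variety.

\subsection{Proof}

\step{Proof of (a).}
For a vector homogeneous in $h,q,F$, the symbol is the component with the least $w$. So the image of the map is $A^0$. Each contraction lowers $\deg$ by $2$ at fixed $h$, and so raises $w$ by $1$. Hence the component $w=0$ of $\no{ab}$ is the product of those of $a$ and $b$. In the same way, the component $w=0$ of $a_{(0)}b$ is their Poisson bracket. Since $\partial$ raises $w$, the map kills $C_2$.

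\step{Proof of (b).}
The modes $e_{(0)}$ and $f_{(0)}$ induce on $A$ the derivations $p\mapsto-x$ and $x\mapsto-p$. So $A$ is stable under the group $SL(2)$ which mixes $x$ and $p$. In particular $A^0$ contains the polarizations, that is, the coefficients of $u_\ell(x+tp)$. It therefore contains $Z=\C[x]^\Gamma\otimes\C[p]^\Gamma$, and the morphism is finite and surjective.

If the polarizations agree at $(x,p)$ and $(x',p')$, then for each $t$ some $s\in\Gamma$ sends $x+tp$ to $x'+tp'$. One $s$ serves for two values of $t$, and it sends $(x,p)$ to $(x',p')$. So the morphism is injective.

The polarizations generate $\C[x,p]^\Gamma$ in the types $A_n,B_n,I_2(m)$. In type $D_n$ one also needs the repeated images of $\C[x]^\Gamma$ under the operators $\sum_ip_i^j\nabla_i$ with $j$ odd \cite{Wallach,Hunziker}. These operators are multiples of the Poisson brackets with $\sum_ip_i^{j+1}$, so they preserve $A^0$ by (a).

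\step{Proof of (c): reduction.}
Each $\B^w$ is a finite $Z$-module, and hence so is $A^w$. For $m\geq1$ let $A\langle m\rangle$ be the differential subalgebra generated by the $A^w$ with $w\leq m$. It is finitely generated as a differential algebra. By a {\it point} of it we mean an algebra homomorphism $\varphi$ to $\C$ with $\varphi\partial=0$. By the Nullstellensatz it suffices to prove the following statement.
\[
(*)\qquad\mbox{Every point of }A_\Gamma\langle m\rangle\mbox{ vanishes in all weights }w>0.
\]
We use induction on $|\Gamma|$. The fixed space $V^\Gamma$ contributes a tensor factor $\B(V^\Gamma)$, for which $(*)$ is clear. So we may assume $V\neq0$ and $V^\Gamma=0$. Write ${\cal A}=A_\Gamma\langle m\rangle$.

\step{Proof of $(*)$ away from the origin.}
Let $\varphi$ be nonzero on some element of $A^0$ of positive degree. As $A^0$ is finite over $Z$, the same holds for $Z$. Using $SL(2)$, we may assume that $\varphi$ restricts on $\C[x]^\Gamma$ to the evaluation at some $x_0\neq0$. The stabilizer $\Gamma'$ of $x_0$ is a proper reflection subgroup, and $\delta'(x_0)\neq0$. Let $\OO_0$ be the local ring of $\C[V]^{\Gamma'}$ at $x_0$. We claim that
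\begin{eqnarray}
\OO_0A^w_\Gamma=\OO_0A^w_{\Gamma'}.\label{loc}
\end{eqnarray}
The inclusion $\subset$ follows from proposition \ref{prop:local}(a). For the converse, choose $\theta\in\C[V]^{\Gamma'}$ which is $1$ at $x_0$ and $0$ on the rest of the orbit. Write $\pi(t)=\prod_s(t-s\theta)=\sum_j\pi_jt^j$, where $s$ runs over the nontrivial cosets in $\Gamma/\Gamma'$. For $a\in A^w_{\Gamma'}$ we have
\[
\sum_j\pi_j\sum_{s\in\Gamma/\Gamma'}s(\delta'^n\theta^ja)=\pi(\theta)\,\delta'^na.
\]
The inner sums lie in $A^w_\Gamma$ for large $n$, by proposition \ref{prop:local}(b). The factor $\pi(\theta)\delta'^n$ is a unit of $\OO_0$. This proves (\ref{loc}).

For $g\in\OO_0$ we have $\partial g=\sum(D_\ell g)\,\partial u_\ell$ with $D_\ell g\in\OO_0$, and likewise for $u'$. So $\OO_0{\cal A}$ and $\OO_0A_{\Gamma'}\langle m\rangle$ are differential algebras, and they are equal by (\ref{loc}). The ring $\OO_0$ is flat over $\C[V]^\Gamma$. Together with (\ref{free}) this shows that $\OO_0\otimes_{\C[V]^\Gamma}{\cal A}\to\OO_0{\cal A}$ is an isomorphism. So $ga\mapsto g(x_0)\varphi(a)$ is a well-defined point of $\OO_0{\cal A}$. By induction it vanishes on the positive weights of $A_{\Gamma'}\langle m\rangle$. Hence $\varphi$ vanishes on those of ${\cal A}$.

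\step{Proof of $(*)$ at the origin.}
We adapt the argument of Levi for Ritt's low power theorem \cite{Levi}. Suppose that $(*)$ fails. Fix finitely many differential generators of ${\cal A}$, of positive degree and homogeneous in $\deg$, $w$ and parity. Some generator with $w>0$ is not nilpotent modulo ${\cal A}\,\partial{\cal A}$. Among these choose $a$ with the largest ratio $\kappa=\deg a/w(a)>0$, and choose a point $\varphi$ with $\varphi(a)\neq0$.

Put $\nu=\deg-\kappa w$, and let $y_1,\dots,y_l$ be the generators with $\nu>0$. They include all generators of weight zero. If $w(y_i)>0$, then $y_i$ is nilpotent modulo ${\cal A}\,\partial{\cal A}$ by the choice of $a$. If $w(y_i)=0$, then $ay_i$ vanishes at every point by the previous step. Hence $\varphi(y_i)=0$ for all $i$, and there is $n\geq1$ with
\begin{eqnarray}
a^ny_i^n\in{\cal A}\,\partial{\cal A}\qquad(1\leq i\leq l).\label{rel}
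\end{eqnarray}

For a formal monomial $Y$ in the $\partial^jy_i$, let $\mu(Y)$ be the sum of the numbers $\nu(y_i)$ over its factors. Let $o(Y)$ be its total number of derivatives. Let ${\cal L}$ be the localization of ${\cal A}$ at ${\rm Ker}\,\varphi$. It is a differential ring, and its maximal ideal ${\mathfrak m}$ contains every $\partial^jy_i$.

By (\ref{rel}), $a^ny_i^n$ is a combination of monomials in the generators and their derivatives. Each of them has $\nu=n\nu(y_i)$ and contains a derivative. A derivative lowers $\nu$ by $\kappa$, and the generators other than $y_1,\dots,y_l$ have $\nu\leq0$. Dividing by $a^n$ and differentiating, we find a constant $\rho$ such that
\begin{eqnarray}
\partial^j(y_i^n)\in\sum{\cal L}\,Y,\qquad\mbox{summed over }\mu(Y)\geq n\nu(y_i)+\kappa,\quad o(Y)\leq\rho+j.\label{raise}
\end{eqnarray}
Call $Y$ admissible if $o(Y)\leq(\rho/\kappa)\mu(Y)$. Let $I_t$ be the ideal of ${\cal L}$ generated by the admissible $Y$ with $\mu(Y)\geq t$.

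An admissible monomial stays admissible when we remove a factor with the largest ratio $o/\mu$. Put $t_0=\max\nu(y_i)$. It follows that $I_t$ is generated by the finitely many admissible $Y$ with $t\leq\mu(Y)<t+t_0$, and that $I_{t+t_0}\subset{\mathfrak m}I_t$.

On the other hand, at least half of the factors of an admissible $Y$ carry at most $2\rho t_0/\kappa$ derivatives. So if $\mu(Y)$ is large, one of finitely many variables $\partial^jy_i$ occurs in $Y$ to a high power. If $y_i$ is odd, then $Y=0$. If $y_i$ is even, then a high power of $\partial^jy_i$ lies in the differential ideal generated by $y_i^n$ in the free differential algebra, because in characteristic zero the radical of a differential ideal is differential. So $Y$ is a combination of products $Y'\,\partial^{j'}(y_i^n)$ with the same $\mu$ and $o$. Substituting (\ref{raise}) raises $\mu$ by at least $\kappa$ and $o$ by at most $\rho$, so it preserves admissibility. Hence $I_t=I_{t+\kappa}$ for all large $t$.

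We obtain $I_t={\mathfrak m}I_t$ for large $t$, and $I_t=0$ by Nakayama's lemma. Then a generator $y_i$ of weight zero is nilpotent in ${\cal L}$. But it is a nonzero polynomial in $x,p$, so it is not a zero divisor in $\B$. This contradiction proves $(*)$ and theorem \ref{thm:higgs}.

\begin{appendix}
\section{Normal orderings}\label{appA}

The formulae below follow from Wick's theorem. The contractions needed are
\[
p_i(z)g(x(w))\sim\frac{\nabla_ig(x(w))}{z-w},\quad g(x(z))p_i(w)\sim-\frac{\nabla_ig(x(z))}{z-w},\quad \eta_i(z)\zeta_j(w)\sim\frac{\delta_{i,j}}{(z-w)^2}.
\]

\subsection{Supercurrents}

For $v,v'\in\OO^r$ we have
\begin{eqnarray}
\lb{p\cdot\eta\,}{p\cdot\zeta}&=&(\lambda+\tfrac12\partial)(p\cdot p),\label{A1}\\
\lb{p\cdot\eta\,}{v\cdot\zeta}&=&\tfrac12\lambda^2\,\nabla\cdot v+\lambda\,v\cdot p+v\cdot\partial p+\sum_{i,j}(\nabla_iv_j)\eta_i\zeta_j,\label{A2}\\
\lb{v\cdot\eta\,}{p\cdot\zeta}&=&-\tfrac12(\lambda+\partial)^2\,\nabla\cdot v+\lambda\,v\cdot p+\partial v\cdot p-\sum_{i,j}(\nabla_jv_i)\eta_i\zeta_j,\label{A3}\\
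\lb{v\cdot\eta\,}{v'\cdot\zeta}&=&\lambda\,v\cdot v'+\partial v\cdot v'.\label{A4}
\end{eqnarray}
For $v=v'=\nabla\phi$, the bracket (\ref{QQ}) is the sum of these four lines with the coefficients $1$, $-(\lambda+\partial)$, $\lambda$, $-\lambda(\lambda+\partial)$.

\subsection{Rank one}

For $r=1$ and $\phi=\log x$ we have
\begin{eqnarray}
2\no{eG^-}&=&-x^2p\,\eta+\partial(x\eta),\qquad \no{HG^+}\ =\ x^2p\,\eta,\label{A5}\\
\no{ef}&=&-\tfrac14x^2p^2+\tfrac12x\,\partial p+p\,\partial x-\tfrac12\eta\zeta-\frac{\partial^2x}{2x},\label{A6}\\
\no{HH}&=&x^2p^2-\partial(xp)-3\,\partial^2\phi+\frac{2\,\partial^2x}{x}.\label{A7}
\end{eqnarray}
\end{appendix}

\end{document}
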